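\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cr}{C^*_{\mathrm{red}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ann}{Ann}
\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{Paragraph}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\newtheorem{cnv}[lma]{Convention}
\newtheorem{qstIntro}[thmIntro]{Question}

\title{Discrete solvable groups are $*$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

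\begin{document}

\begin{abstract}
We show that if $\Gamma$ is a virtually solvable discrete group, then every closed ideal of $C^*(\Gamma)$ is the closure of its intersection with $\ell^1(\Gamma)$.
We also show that the ideal intersection property passes to extensions by elementary amenable groups, and that a group has it whenever its amenable subgroups do. In particular, elementary amenable groups are $C^*$-unique.
Finally, we exhibit a finitely generated group without the ideal separation property.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group $\Gamma$ has the \emph{ideal separation property} (ISP) if every closed ideal $I\subseteq\Cr(\Gamma)$ is the closure of $I\cap\ell^1(\Gamma)$. It has the \emph{ideal intersection property} (IIP) if $I\cap\ell^1(\Gamma)\neq\{0\}$ whenever $I\neq\{0\}$.
This terminology is due to Austad and Thiel \cite{AT}.
For amenable groups, the two properties are known as \emph{$*$-regularity} and \emph{$C^*$-uniqueness}.
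Groups of polynomial growth are $*$-regular \cite{BLSV}, and so are semidirect products of abelian groups \cite{Boi82}.
Austad and Raum \cite{AR} proved $C^*$-uniqueness for locally virtually polycyclic groups, and noted that their method covers metabelian groups. They also obtained the IIP for lattices in connected Lie groups and for linear groups over rings of integers.

Among locally compact groups, amenability does not suffice. Boidol found connected solvable Lie groups that are not $*$-regular \cite{Boi80}, and amenable groups that are not $C^*$-unique \cite{Boi84}.
For discrete groups, the first question below was raised by Leung and Ng \cite{LN}, and the other two in \cite{AT}.

\begin{qstIntro}\label{qst:main}
\begin{enumerate}
\item Is every discrete amenable group $C^*$-unique?
\item Is every discrete amenable group $*$-regular?
\item Does the ISP hold for every discrete group?
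\end{enumerate}
\end{qstIntro}

Our main result answers (2) for solvable groups of any derived length.

\begin{thmIntro}\label{thm:B}
Every discrete, locally virtually solvable group is $*$-regular; see Theorem~\ref{thm:solvable}.
\end{thmIntro}

This includes all polycyclic groups, all free solvable groups and all amenable linear groups.

The main theorem of \cite{AT} concerns quotients, limits and direct products. Extensions are left open in \cite[Remark~3.7]{AT}, even those by finite groups and by~$\ZZ$. For the IIP we settle these cases and more.

\begin{thmIntro}\label{thm:C}
A discrete group $\Gamma$ has the IIP in each of the following cases:
\begin{enumerate}
\item Some normal subgroup $N$ has the IIP and $\Gamma/N$ is elementary amenable; see Theorem~\ref{thm:ext}.
\item Every amenable subgroup of $\Gamma$ is $C^*$-unique; see Theorem~\ref{thm:boundary}.
\item $\Gamma$ has a faithful micro-supported action; see Proposition~\ref{prp:micro}.
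\end{enumerate}
In particular, all elementary amenable groups are $C^*$-unique, and all linear groups have the IIP.
\end{thmIntro}

By \cite[Theorem~4.13]{AT}, the ISP for a product of two groups requires Tomiyama's property~(F) for their reduced $C^*$-algebras, and \cite[Question~4.16]{AT} asks whether this can fail. We show that it can, and that (3) has a negative answer.

\begin{thmIntro}\label{thm:D}
Let $\Lambda$ be a countable non-exact group. Then $\ZZ\wr\Lambda$ has the IIP but not the ISP, and the pair $(\Cr(\ZZ\wr\Lambda),\Cr(\Lambda))$ does not have property~(F); see Theorem~\ref{thm:ghost}.
\end{thmIntro}

We do not settle parts (1) and (2) of Question~\ref{qst:main} for arbitrary amenable groups.

\medskip

The difficulty in Theorem~\ref{thm:B} is that the smooth functional calculus used for groups of polynomial growth is not available for exponential growth.
We instead show that a representation without almost invariant vectors is annihilated by some $f\in\ell^1(\Gamma)$ of sum one. The induction on the derived length produces representations that are not unitary, so we prove this for all isometric representations on Banach spaces.

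Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:IIP} contains the proof of Theorem~\ref{thm:C}. We establish the Banach space statement in Section~\ref{sec:Beurling} and deduce Theorem~\ref{thm:B} in Section~\ref{sec:solvable}. Section~\ref{sec:nonexact} treats non-exact groups.

\section{Notation and basic facts}\label{sec:prelim}

\begin{cnv}
Groups are discrete, and ideals of $C^*$-algebras are closed and two-sided. We put $[g,h]=g^{-1}h^{-1}gh$, and $f(S)=\sum_{g\in S}f(g)$ for $f\in\ell^1(\Gamma)$ and $S\subseteq\Gamma$.
The canonical trace is $\tau$, and $E_H\colon\Cr(\Gamma)\to\Cr(H)$ is the canonical conditional expectation. Weak containment is written $\prec$.
A \emph{F{\o}lner net} for a group $M$ is a net of finitely supported probability measures $\mu_i$ on $M$ with $\|m\mu_i-\mu_i\|_1\to0$ for all $m\in M$.
\end{cnv}

Both the ISP and the IIP pass to directed unions \cite[Theorem~3.3]{AT}.

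\begin{pgr}
Let $I\subseteq\Cr(\Gamma)$ be an ideal and $H\leq\Gamma$. A state of $\Cr(H)$ that vanishes on $I\cap\Cr(H)$ extends to a state of $\Cr(\Gamma)$ that vanishes on $I$.
If a state $\varphi$ restricts to a character $y$ on a subgroup $D$, then $D$ lies in its multiplicative domain. Hence
\begin{equation}\label{eq:vanish}
\varphi(g)=0\quad\text{if } y(gdg^{-1})\neq y(d)\text{ for some } d\in D\cap g^{-1}Dg.
\end{equation}
\end{pgr}

\begin{pgr}\label{pgr:Dixmier}
Let $a\in\CC[\Gamma]$ be self-adjoint and supported in a virtually nilpotent subgroup. Dixmier \cite{Dix} showed that $\|e^{ita}\|_1=O(|t|^k)$ as $|t|\to\infty$, for some~$k$.
By Fourier inversion, $h(a)\in\ell^1(\Gamma)$ for $h\in C_c^\infty(\mathbb R)$, and $\|h(a)\|_1\leq C\|h\|_{C^{k+2}}$ for $h$ supported in a fixed compact interval.
\end{pgr}

\section{Permanence properties of the IIP}\label{sec:IIP}

In this section we treat extensions (Theorem~\ref{thm:ext}), and then show that ideals are always detected by an amenable subgroup (Theorem~\ref{thm:boundary}).
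The first lemma is in the spirit of Zalesski\u{\i}'s intersection theorem for group rings; see \cite[Chapter~9]{Pas}.

\begin{lma}\label{lma:commutant}
Let $N\trianglelefteq\Gamma$, let $\mathcal Z$ be the commutant of $N$ in $\CC[\Gamma]$, and let $I\subseteq\Cr(\Gamma)$ be a non-zero ideal. Then $I\cap C^*(1,a,z)\neq\{0\}$ for some self-adjoint $a\in\Cr(N)$ and $z\in\mathcal Z$.
\end{lma}
\begin{proof}
Suppose not. Then $|\tau(a+z)|\leq\|a+z+I\|$ for all such $a$ and $z$. By the Hahn--Banach theorem, there are states that vanish on $I$ and agree with $\tau$ on $\Cr(N)+\mathcal Z$. They form a compact convex set $\mathcal S$, invariant under conjugation by~$N$.

For $\varphi\in\mathcal S$, each coset of $N$ is orthonormal in the GNS space, so $\sum_{h\in gN}|\varphi(h)|^2\leq1$ by Bessel's inequality.
If $F$ is a finite union of cosets, then $\mathcal S|_F$ is therefore a weakly compact convex subset of $\ell^2(F)$. Its element of least norm is constant on $N$-conjugacy classes. This element vanishes on the infinite classes, being square-summable. It agrees with $\tau$ on the finite classes, whose sums lie in $\mathcal Z$.
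As $F$ is arbitrary, we get $\tau\in\mathcal S$, and so $I=\{0\}$.
\end{proof}

\begin{prp}\label{prp:FC}
Let $N\trianglelefteq\Gamma$ have the IIP, and suppose that the group $W$ of elements of $\Gamma$ with finite $N$-conjugacy class is locally virtually nilpotent. Then $\Gamma$ has the IIP.
\end{prp}
\begin{proof}
Let $I\neq\{0\}$, and choose $a$ and $z$ by Lemma~\ref{lma:commutant}. They commute, so there are nonnegative $h_1,h_2\in C_c^\infty(\mathbb R)$ with $0\neq h_1(a)h_2(z)\in I$.
Since $z\in\CC[W]$, the element $w:=h_2(z)$ belongs to $\ell^1(\Gamma)$ by Paragraph~\ref{pgr:Dixmier}.

As $w$ commutes with $\Cr(N)$, the set $J:=\{b\in\Cr(N):bw\in I\}$ is an ideal, and $c:=E_N(w^2)$ is positive and central in $\Cr(N)$.
We have $h_1(a)\in J$, and $h_1(a)c\neq0$ because $E_N$ is faithful. Thus $\overline{Jc}$ is a non-zero ideal, and it contains a non-zero $b\in\ell^1(N)$.
Multiplication by $c$ is injective on $\overline{Jc}$, so $E_N(bw^2)=bc\neq0$. Hence $0\neq bw\in I\cap\ell^1(\Gamma)$.
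\end{proof}

\begin{thm}\label{thm:ext}
If $N\trianglelefteq\Gamma$ has the IIP and $\Gamma/N$ is elementary amenable, then $\Gamma$ has the IIP.
\end{thm}
\begin{proof}
Suppose first that $\Gamma/N$ is finite or abelian, and let $F\leq W$ be finitely generated. The centralizer of $F$ in $N$ has finite index in $N$. So $F\cap N$ has a subgroup $Z$ of finite index that is central in $F$.
The group $F/Z$ is finitely generated and finite-by-abelian, hence virtually abelian. Thus $F$ is virtually nilpotent, and Proposition~\ref{prp:FC} applies.

The class of quotient groups for which the theorem holds is closed under extensions and directed unions. These two operations produce all elementary amenable groups from the finite and the abelian ones \cite{Cho}.
\end{proof}

The next proof adapts the averaging arguments of Haagerup \cite{Haa} and Kennedy \cite{Ken}. Brix, Bruce, Li and Scarparo \cite{BBLS} showed that maximal ideals are induced from the same subgroup.

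\begin{thm}\label{thm:boundary}
Let $H$ be the stabilizer of a point $x$ in the Furstenberg boundary $X$ of $\Gamma$. Then $H$ is amenable, and every non-zero ideal of $\Cr(\Gamma)$ has non-zero intersection with $C^*(H)$. In particular, $\Gamma$ has the IIP if $H$ is $C^*$-unique.
\end{thm}
\begin{proof}
By \cite{BKKO}, the group $H$ is amenable, $X$ is totally disconnected, and the fixed point set of each $g\in\Gamma$ is open.
Let $a$ be an element of the ideal with $\tau(a)=1$, and choose $b\in\CC[\Gamma]$ with $\|a-b\|<1/4$.
Choose a clopen neighborhood $U$ of $x$ such that every $g$ in the support of $b$ either fixes $U$ pointwise or satisfies $gU\cap U=\emptyset$. Let $p\in C(X)\subseteq C(X)\rtimes_{\mathrm{red}}\Gamma$ be the indicator function of $X\setminus U$.

Let $0<\delta<1/2$. The orbit closure of every probability measure on $X$ contains the point mass at $x$. By the Hahn--Banach theorem, there are $\gamma_1,\dots,\gamma_k\in\Gamma$ with $\|\frac1k\sum_j\gamma_j^{-1}p\gamma_j\|<\delta$.
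Evaluating at $x$, we see that $\gamma_jx\notin U$ for fewer than $\delta k$ indices. Discard these, and let $\Phi$ be the average of the remaining conjugations.

Then $\|\Phi(p)\|<2\delta$, and $\Phi(g)\in\CC[H]$ if $g$ fixes $U$ pointwise.
If $gU\cap U=\emptyset$, then $g=pg+(1-p)gp$, and the Cauchy--Schwarz inequality gives $\|\Phi(g)\|\leq2\sqrt{2\delta}$.
For small $\delta$, the element $b':=\Phi(E_H(b))\in\CC[H]$ is therefore within $1/2$ of $\Phi(a)$, which lies in the ideal.
Since $\|b'\|\geq|\tau(b)|>3/4$, the quotient map is not isometric on $C^*(H)$, and hence not injective there.
\end{proof}

An action on a Hausdorff space is \emph{micro-supported} if every nonempty open set contains the support of a nontrivial element.

\begin{prp}\label{prp:micro}
A group $\Gamma$ with a faithful micro-supported action has the IIP.
\end{prp}
\begin{proof}
Let $I$ be an ideal with $I\cap\ell^1(\Gamma)=\{0\}$, and let $K\subseteq\Gamma\setminus\{1\}$ be finite.
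The space has no isolated points, so there are nonempty open sets $U_g$, for $g\in K$, such that all the sets $U_g$ and $gU_g$ are pairwise disjoint.
Choose $d_g\neq1$ supported in $U_g$. The elements $d_g$ and $gd_gg^{-1}$ generate a direct product $D$ of cyclic groups. It has a character $y$ with $y(d_g)=1\neq y(gd_gg^{-1})$ for all $g\in K$.

Abelian groups have the IIP, so $I\cap C^*(D)=\{0\}$, and $y$ extends to a state that vanishes on $I$. By \eqref{eq:vanish}, this state vanishes on $K$. Hence $\tau$ is a limit of states that vanish on $I$, and $I=\{0\}$.
\end{proof}

\begin{cor}
Elementary amenable groups, linear groups, weakly branch groups and topological full groups of minimal Cantor systems have the IIP.
Moreover, all discrete groups have the IIP if and only if all discrete amenable groups are $C^*$-unique.
\end{cor}
\begin{proof}
Amenable linear groups are locally virtually solvable \cite{Tit}, and hence elementary amenable. The last two classes act in a micro-supported way on the boundary of a tree and on the Cantor set, respectively. Now apply the three preceding results.
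\end{proof}

\section{Representations on Banach spaces}\label{sec:Beurling}

In this section we introduce the Beurling property and prove it for virtually solvable groups (Theorem~\ref{thm:Beurling}). The induction has two steps, one for abelian normal subgroups (Proposition~\ref{prp:abelian}) and one for normal subgroups with central commutators (Proposition~\ref{prp:Heis}).

\begin{dfn}
A \emph{$\Gamma$-module} is a Banach space $V$ with an action of $\Gamma$ by linear isometries. We write $\|f\|_V$ for the operator norm of $f\in\ell^1(\Gamma)$ on $V$.
The module has a \emph{gap} if there are a finite set $K\subseteq\Gamma$ and a constant $C$ such that
\[
\|v\|\leq C\sum_{g\in K}\|gv-v\|\qquad(v\in V).
\]
We say that $\Gamma$ has the \emph{Beurling property} if every module with a gap is annihilated by some $f\in\ell^1(\Gamma)$ with $f(\Gamma)=1$.
\end{dfn}

For abelian groups, this is the classical fact that points of the Beurling spectrum are approximate eigenvalues.

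\begin{pgr}\label{pgr:basic}
The Beurling property passes to quotients and to directed unions. We also use the following observations.
\begin{enumerate}
\item If $\Gamma$ has the Beurling property, then one $f$ works for a whole family of modules with the same $K$ and $C$. To see this, form their $\ell^1$-sum.
\item If $T$ is finite and $f\in\ell^1(\langle T\rangle)$ has sum one, then there is a constant $C$ with $\|v\|\leq2\|fv\|+C\sum_{g\in T}\|gv-v\|$ in every module. To see this, approximate $f$ within $1/2$ by a finitely supported function of sum one.
\item If $V$ has a gap and $(\mu_i)$ is a F{\o}lner net for $\Gamma$, then $\|\mu_i\|_V\to0$.
\end{enumerate}
\end{pgr}

\begin{lma}\label{lma:nilp}
Virtually nilpotent groups have the Beurling property.
\end{lma}
\begin{proof}
Let $V$ have a gap. Choose a finitely supported probability measure $\nu$ with $\|\nu\|_V\leq1/4$, and put $\mu=\nu^*\nu$.
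Choose a smooth function $h$ supported in $[1/2,2]$ with $h(1)=1$, and put $h_n(t)=t^{-n}h(t)$.
By Paragraph~\ref{pgr:Dixmier}, we have $\|h_n(\mu)\|_1=O(n^{k+2}2^n)$. Since $h(\mu)=\mu^nh_n(\mu)$ for all $n$, it follows that $\|h(\mu)\|_V=0$. The sum of $h(\mu)$ is $h(1)=1$.
\end{proof}

\begin{lma}\label{lma:test}
Let $\Gamma$ be amenable, let $N\trianglelefteq\Gamma$ be such that $\Gamma/N$ has the Beurling property, and let $V$ be a $\Gamma$-module with a gap.
Then there are a finite set $K\subseteq\Gamma$ and $\kappa>0$ such that, for every subgroup $H\supseteq N$, some function $b$ supported in $K$ satisfies
\[
\|b\|_V\leq1,\qquad\|b\|_1\leq\kappa,\qquad|b(H)|\geq2.
\]
\end{lma}
\begin{proof}
Let $(\mu_i)$ be a F{\o}lner net for $N$. The seminorm $p(b)=\limsup_i\|b\mu_i\|_V$ on $\ell^1(\Gamma)$ is left invariant and factors through $\ell^1(\Gamma/N)$.
The corresponding completion is a $\Gamma/N$-module, and it inherits the gap of $V$. So there is $f\in\ell^1(\Gamma)$ with $f(\Gamma)=1$ and $p(f)=0$.

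The function $H\mapsto\sup_q|f(qH)|$ is strictly positive and lower semicontinuous on the compact space of subgroups of $\Gamma$. Hence it is bounded away from zero.
Moreover, $(f\mu_i)(qH)=f(qH)$ if $H\supseteq N$. Truncating and rescaling a suitable $f\mu_i$, we obtain $a\in\CC[\Gamma]$ with $\|a\|_V\leq1$ and $\max_q|a(qH)|\geq2$ for all $H\supseteq N$.
The maximum is attained at some $q$ in the support $F$ of $a$. Take $b=q^{-1}a$, $K=F^{-1}F$ and $\kappa=\|a\|_1$.
\end{proof}

\begin{pgr}\label{pgr:coinv}
Let $A$ be an abelian normal subgroup of some group. For a subset $T$ of that group, let $M_T$ be the subgroup generated by the $[g,a]$ with $g\in T$ and $a\in A$. Then $M_T=[\langle T\rangle A,A]$.
For an $A$-module $X$, let $X_T$ be the closed span of the vectors $mx-x$ with $m\in M_T$, and put $|x|_T=\operatorname{dist}(x,X_T)$.
Thus $|x|_\emptyset=\|x\|$, and $|x|_T$ decreases as $T$ grows. We write $M_g$ and $|x|_g$ when $T=\{g\}$.
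If $(\mu_i)$ and $(\nu_j)$ are F{\o}lner nets for $M_T$ and $M_g$, then
\begin{equation}\label{eq:seminorm}
|x|_T=\lim_i\|\mu_ix\|,\qquad |x|_{T\cup\{g\}}=\lim_j|\nu_jx|_T.
\end{equation}
\end{pgr}

\begin{prp}\label{prp:abelian}
Let $\Gamma$ be amenable and let $A\trianglelefteq\Gamma$ be abelian. Suppose that, whenever $A\leq R\leq\Gamma$, all subgroups of $R/[R,A]$ have the Beurling property. Then $\Gamma$ has the Beurling property.
\end{prp}
\begin{proof}
Let $V$ be a module with a gap. Since $\Gamma/A$ is a quotient of $\Gamma/[\Gamma,A]$, Lemma~\ref{lma:test} applies with $N=A$ and gives a set $K$.
For $T\subseteq K$, put $R_T=\langle T\rangle A$, and let $J_T$ be the annihilator of $V$ in $\ell^1(R_T)$.
Say that an $R_T$-module $X$ satisfies $(P_T)$ if there is a constant $C$ such that
\[
|x|_T\leq C\Big(\sum_{g\in T}|gx-x|_T+\sum_{g\in K\setminus T}|x|_{T\cup\{g\}}\Big)\qquad(x\in X).
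\]

\medskip

Claim 1: \emph{$V$ satisfies $(P_T)$ for all $T\subseteq K$.}
If some $g\in K\setminus T$ lies in $R_T$, then $M_{T\cup\{g\}}=M_T$ and the claim is trivial. Otherwise $K\cap R_T=T$, and we choose $b$ as in Lemma~\ref{lma:test} for $H=R_T$.
For a probability measure $\nu$ on $A$, we have
\[
\sum_a\nu(a)\,a^{-1}ba=\sum_{g\in K}b(g)\,g\nu_g,
\]
where $\nu_g$ is the image of $\nu$ under the surjective homomorphism $A\to M_g$, $a\mapsto[g,a]$.
This element is a contraction on $V$. Applying it to $\mu x$, for a probability measure $\mu$ on $M_T$, gives
\[
\Big|\sum_{g\in T}b(g)gx\Big|_T\leq\|\mu x\|+\sum_{g\in K\setminus T}|b(g)|\,\|\nu_g\mu x\|.
\]
Let $\mu$ and then $\nu$ run through F{\o}lner nets. By \eqref{eq:seminorm}, the right side tends to $|x|_T+\sum_{g\notin T}|b(g)||x|_{T\cup\{g\}}$.
The left side is at least $2|x|_T-\sum_{g\in T}|b(g)||gx-x|_T$. This proves the claim.

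\medskip

Claim 2: \emph{Every $R_T$-module annihilated by $J_T$ satisfies $(P_T)$.}
We use induction on $|T|$. Put $R=R_T$ and $M=M_T$, and let $B=\ell^1(R)/J_T$ with the quotient norm.
Let $\fa\subseteq B$ be the closed ideal generated by $\{m-1:m\in M\}$, and let $(\mu_i)$ be a F{\o}lner net for $M$.
Since $M$ is abelian and normal in $R$, we have $\mu_ix\to0$ and $x\mu_i\to0$ for $x\in\fa$.
Let $\fc\subseteq\CC[A]$ be the span of the products $\prod_{g\in K\setminus T}(1-m_g)$ with $m_g\in M_g$. Below, products such as $\fc\fa$ denote linear spans.

View $\fa$ as a left module. It satisfies $(P_S)$ for $S\subsetneq T$ by the induction hypothesis, and $|\cdot|_T$ vanishes on it. For $x\in\fc\fa$, we also have $|x|_g=0$ for all $g\in K\setminus T$.
Descending induction on $S\subseteq T$ now bounds each $|x|_S$ by a multiple of $\sum_{g\in T}\|gx-x\|$. For $S=\emptyset$, we obtain
\begin{equation}\label{eq:idealgap}
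\|x\|\leq C\sum_{g\in T}\|gx-x\|\qquad(x\in\fc\fa).
\end{equation}

For $b\in\ell^1(R)$, put $p(b)=\limsup_i\|b\mu_i\|_{\fa}$, where $\|\cdot\|_\fa$ is the operator norm on $\fa$. This seminorm is left invariant and factors through $\ell^1(R/M)$, where $\fc$ is central.
Hence the completion of $\fc\ell^1(R)$ for $p$ is an $R/M$-module. By \eqref{eq:idealgap}, it has a gap for $T$.
The closure of the image of $\fc V$ in $V/V_T$ is another $R/M$-module, and it has a gap for $T$ by Claim~1.
The image of $\langle T\rangle$ in $R/M$ has the Beurling property. So there is $f\in\ell^1(\langle T\rangle)$ of sum one with
\[
p(fu)=0\quad\text{and}\quad fuV\subseteq V_T\qquad(u\in\fc).
\]

Fix $u\in\fc$. As multipliers of $\fa$, the elements $fu(1-\mu_i)\in\fa$ converge in norm to $fu$.
Since $(1-\mu_i)$ is an approximate identity of $\fa$ bounded by $2$, we have $\|x\|\leq2\|x\|_\fa$ for $x\in\fa$.
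Thus $fu(1-\mu_i)$ converges in $B$ to some $z\in\fa$, and $(fu-z)\fa=\{0\}$.
It follows that $fu-z$ annihilates $V_T$, which contains $fuV$. As $B$ acts faithfully on $V$, we get $(fu-z)fu=0$ in $B$. Since $u$ is central modulo $\fa$, this gives
\[
f^2u^2\in\fa\qquad(u\in\fc).
\]

Now let $X$ be annihilated by $J_T$. Then $\fa X\subseteq X_T$, so $|f^2u^2x|_T=0$.
Take $u=\prod_{g\in K\setminus T}(1-\nu_g)$, with finitely supported probability measures $\nu_g$ on $M_g$. Expanding $1-u^2$, we get
\[
|f^2x|_T=|f^2(1-u^2)x|_T\leq4^{|K|}\|f\|_1^2\sum_{g\in K\setminus T}|\nu_gx|_T.
\]
Let each $\nu_g$ run through a F{\o}lner net. Then \eqref{eq:seminorm}, together with Paragraph~\ref{pgr:basic}(2) for $f^2$ and $X/X_T$, yields $(P_T)$. This proves the claim.

\medskip

By Claim~2, the module $X=\ell^1(\Gamma)/\Ann(V)$ satisfies $(P_T)$ for all $T\subseteq K$. Descending induction on $T$ shows that $X$ has a gap.
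Hence $\|\mu\|_X<1$ for some probability measure $\mu$ on $\Gamma$. So there is $f\in\Ann(V)$ with $\|f-\mu\|_1<1$, and then $f(\Gamma)\neq0$.
\end{proof}

The second induction step uses spectral subspaces and the Bohr topology.

\begin{pgr}\label{pgr:spectral}
Let $D$ be an abelian group and $X$ a $D$-module. For $x\in X$, let $\spec(x)\subseteq\widehat D$ be the hull of the annihilator of $x$ in $\ell^1(D)$. For closed $F\subseteq\widehat D$, put $X(F)=\{x:\spec(x)\subseteq F\}$, a closed subspace. The following facts are standard; see \cite[Section~8.1]{Ped}.
\begin{enumerate}
\item We have $\spec(x)=\emptyset$ only for $x=0$. Further, $\spec(ux)\subseteq\spec(x)\cap\operatorname{supp}\hat u$ for $u\in\ell^1(D)$.
\item Given $y\in\widehat D$, $d\in D$ and $\varepsilon>0$, there is a closed neighborhood $F$ of $y$ with $\|dx-y(d)x\|\leq\varepsilon\|x\|$ on $X(F)$. Hence each $y\in\spec(x)$ has an eigenvector in an ultrapower of the submodule generated by $x$.
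\item If all characters in $\spec(x)$ are trivial on a subgroup $L$, then $L$ fixes $x$.
\end{enumerate}
Passing to an ultrapower does not change operator norms.
\end{pgr}

Recall that the Bohr topology on an abelian group is the coarsest topology making all characters continuous. Subgroups of finite index are open, and endomorphisms and characters of subgroups are continuous.

\begin{lma}\label{lma:Bohr}
Let $U$ be an abelian group with a nondegenerate alternating bicharacter $\beta$. Let $\theta$ be an endomorphism of $U$ with infinite image, and let $O$ be a Bohr neighborhood of $1$. Then there are $n,c\in O$ with $\theta(n)\in O$ and $|\beta(\theta(n),c)-1|\geq1$.
\end{lma}
\begin{proof}
Finitely many translates of $O\cap\theta^{-1}(O)$ cover $U$. So the characters $\beta(\theta(n),\cdot)$, for $n$ in this set, are infinite in number.
By Bessel's inequality on the Bohr compactification, only finitely many characters have real part greater than $1/2$ throughout $O$.
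\end{proof}

Let $N\trianglelefteq\Gamma$ be such that $Z:=[N,N]$ is central in $\Gamma$. For $\omega\in\widehat Z$, put $N_\omega=\{n\in N:\omega([n,N])=1\}$.
Each $g\in\Gamma$ defines an endomorphism $n\mapsto[g,n]$ of the abelian group $N/N_\omega$. Let $r_\omega(g)\in\mathbb N\cup\{\infty\}$ be the size of its image. This is a lower semicontinuous function of $\omega$.

\begin{lma}\label{lma:Heis}
In this setting, let $\Gamma$ be amenable, let $\Gamma/N$ have the Beurling property, and let $V$ have a gap. Let $K$ be as in Lemma~\ref{lma:test}. Then there is $m\in\mathbb N$ with the following property.
If $X$ is a $\Gamma$-module on which $Z$ acts by a character $\omega$, and $\|b\|_X\leq\|b\|_V$ for all $b\in\CC[\Gamma]$, then
\[
\|x\|\leq m\sum_{g\in K,\ r_\omega(g)\leq m}\|gx-x\|\qquad(x\in X).
\]
\end{lma}
\begin{proof}
Suppose that for each $m$ there is a counterexample $(\omega_m,X_m,x_m)$ with $\|x_m\|=1$. Let $X$ be an ultraproduct of the $X_m$, and put $x=(x_m)$.
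The group $N^{\mathbb N}$ acts on $X$. Its image $\tilde N$ is normalized by $\Gamma$, and its commutators are scalars. Let $D$ be the center of $\tilde N$.

A nontrivial character takes a value at distance at least $1$ from $1$. Hence $U:=\tilde N/D$ is the ultraproduct of the groups $N/N_{\omega_m}$. The commutator defines a nondegenerate bicharacter $\beta$ on $U$.
Let $\Delta$ be the subgroup of those $g\in\Gamma$ for which the endomorphism $\theta_g\colon n\mapsto[g,n]$ of $U$ has finite image. Then $N\subseteq\Delta$. For $g\in\Delta$, the numbers $r_{\omega_m}(g)$ are bounded along the ultrafilter, so $x$ is fixed by $K\cap\Delta$.

\medskip

Claim: \emph{There is $y\in\widehat D$ such that some ultrapower of $X$ contains a non-zero $y$-eigenvector fixed by $K\cap H$, where $H$ is the stabilizer of $y$ in $\Delta$.}
We use Paragraph~\ref{pgr:coinv} with $A=D$. Let $T\subseteq K\cap\Delta$ be maximal with $|x|_T\neq0$.
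Averaging over F{\o}lner sets of $\langle T\rangle$, we find a F{\o}lner net $(\mu_i)$ for $M_T$ that is asymptotically invariant under conjugation by $T$.
Then $x'=(\mu_ix)_i$ is a non-zero vector in an ultrapower, fixed by $M_T$ and by $T$. Consequently $T$ fixes all of $\ell^1(D)x'$.

For $g\in(K\cap\Delta)\setminus T$, maximality and \eqref{eq:seminorm} show that $\nu x'\to0$ as $\nu$ runs through a F{\o}lner net for $M_g$. So no non-zero vector in $\ell^1(D)x'$ is fixed by $M_g$.
It follows that the fixed point sets in $\widehat D$ of these finitely many $g$ do not cover $\spec(x')$. Otherwise one of them would have interior in $\spec(x')$, so it would contain the spectrum of a non-zero vector $ux'$, contrary to Paragraph~\ref{pgr:spectral}(3).

Choose $y\in\spec(x')$ outside these sets. It is trivial on $M_T$, so $K\cap H=T$. Now Paragraph~\ref{pgr:spectral}(2) proves the claim.

\medskip

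Replace $X$ by this ultrapower. Let $Y$ be the $y$-eigenspace, which is invariant under $\tilde N$ and $T$, and let $Y^T\neq\{0\}$ be its space of $T$-fixed vectors.
For $h\in T$, the map $n\mapsto y([h,n])$ is a character of $\ker\theta_h$, which has finite index in $U$.
Hence, for $h\in T\cup\tilde N$ and $\varepsilon>0$, the elements that commute with $h$ on $Y$ up to $\varepsilon$ form a Bohr neighborhood in $U$.

Fix $k\in\mathbb N$, and let $q_1,\dots,q_r$ list every element of $K\setminus\Delta$ exactly $k$ times.
By Lemma~\ref{lma:Bohr}, we can successively choose $n_j,c_j\in\tilde N$ and $u_j=[q_j,n_j]$ such that $|\beta(u_j,c_j)-1|\geq1$, and such that $n_j,u_j,c_j$ commute on $Y$ up to $\varepsilon$ with $T$ and with all $n_i,u_i,c_i$ for $i<j$.
Let $\varepsilon\to0$ and pass to an ultrapower. We obtain isometries, denoted by the same letters, for which these commutation relations are exact. They commute with $D$, preserve $Y^T$, and satisfy $n_j^{-1}q_jn_j=q_ju_j$.

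The $u_j$ commute. After passing to a further ultrapower, there is a unit vector $w\in Y^T$ with $u_jw=\lambda_jw$ for all $j$.
Replacing $w$ by $c_jw$ multiplies $\lambda_j$ by the scalar $[u_j,c_j]$ and leaves the other eigenvalues unchanged. So we may assume that $|\lambda_j-1|\geq1/2$ for all $j$.
Averaging a norming functional over $D$, we find $w^*\in X^*$ with $\|w^*\|=w^*(w)=1$ and $w^*\circ d=y(d)w^*$ for $d\in D$. Define
\[
\varphi(g)=2^{-r}\sum_{S\subseteq\{1,\dots,r\}}w^*(n_S^{-1}gn_Sw),\qquad\text{where } n_S=\prod_{j\in S}n_j.
\]

Then $|\sum_gb(g)\varphi(g)|\leq\|b\|_V$ for $b\in\CC[\Gamma]$. We have $\varphi=1$ on $T$. We have $\varphi=0$ on $(K\cap\Delta)\setminus T$, since these elements move $y$.
Let $q\in K\setminus\Delta$. If $q_j=q$, then adding $j$ to $S$ multiplies the summand in $\varphi(q)$ by $\lambda_j$. Hence
\[
|\varphi(q)|\leq\prod_{j:\,q_j=q}\frac{|1+\lambda_j|}{2}\leq(15/16)^{k/2}.
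\]
For $b$ as in Lemma~\ref{lma:test}, we obtain $2\leq|b(H)|\leq1+\kappa(15/16)^{k/2}$. This is false for large $k$.
\end{proof}

\begin{prp}\label{prp:Heis}
Let $\Gamma$ be amenable, and let $N\trianglelefteq\Gamma$ be such that $Z=[N,N]$ is central in $\Gamma$. Suppose that $\Gamma/N$ has the Beurling property, and that $R/[[R_0,N],N]$ has it whenever $N\leq R_0\trianglelefteq R\leq\Gamma$ and $R/R_0$ is finite. Then $\Gamma$ has the Beurling property.
\end{prp}
\begin{proof}
Let $V$ have a gap, let $K$ and $m$ be as in Lemma~\ref{lma:Heis}, and put $T(\omega)=\{g\in K:r_\omega(g)\leq m\}$. We take spectra with respect to $Z$. The spectral subspaces are $\Gamma$-submodules.
Each $\omega\in\widehat Z$ has a closed neighborhood $O_\omega$ such that $T(\omega')\subseteq T(\omega)$ for $\omega'\in O_\omega$, and
\begin{equation}\label{eq:localgap}
\|v\|\leq2m\sum_{g\in T(\omega)}\|gv-v\|\qquad(v\in V(O_\omega)).
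\end{equation}
The first condition follows from semicontinuity. If the second failed for all neighborhoods, then the $\omega$-eigenspace of an ultrapower of $V$ would contradict Lemma~\ref{lma:Heis}.

Let $T\subseteq K$, and put $R=\langle T\rangle N$ and $s=m^{|K|}$. If $T\subseteq T(\omega)$, then $R$ acts trivially on a subgroup of $N/N_\omega$ of index at most $s$. It also acts trivially modulo a subgroup of order at most $s$. So it acts through a group of order at most $s^s$.
Let $R_0$ be the intersection of all subgroups of $R$ that contain $N$ and have index at most $s^s$. It is normal, and of finite index since $R/N$ is finitely generated.
Then every $\omega$ with $T\subseteq T(\omega)$ is trivial on $L_T:=[[R_0,N],N]$.

By \eqref{eq:localgap} and Paragraph~\ref{pgr:basic}(1), there is $f_T\in\ell^1(R)$ of sum one that annihilates the $L_T$-fixed vectors of $V(O_\omega)$ for all $\omega$ with $T(\omega)=T$.
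Let $f_k$ be the product, in any order, of the $f_T$ with $|T|=k$. The sets $F_k=\{\omega:|T(\omega)|\geq k\}$ are closed, and we claim that
\[
f_kV(F_k)\subseteq V(F_{k+1}).
\]

Let $\omega\in F_k\setminus F_{k+1}$ and $T=T(\omega)$. Every $\omega'\in F_k\cap O_\omega$ has $T(\omega')=T$, so $L_T$ fixes $V(F_k\cap O_\omega)$ pointwise. This submodule is therefore annihilated by $f_T$, and hence by $f_k$.
Choose $u\in\ell^1(Z)$ with $\hat u$ supported in $O_\omega$ and $\hat u(\omega)=1$. For $v\in V(F_k)$, we get $uf_kv=f_kuv=0$. Thus $\omega\notin\spec(f_kv)$, which proves the claim.

Since $F_0=\widehat Z$ and $F_{|K|+1}=\emptyset$, the product $f_{|K|}\cdots f_1f_0$ annihilates $V$.
\end{proof}

We state the induction abstractly, since it is needed again in Section~\ref{sec:solvable}.

\begin{lma}\label{lma:induction}
Let $\mathcal C$ be a class of countable virtually solvable groups that contains the virtually nilpotent ones. Suppose that such a group $G$ belongs to $\mathcal C$ in each of the following cases:
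\begin{enumerate}
\item[(a)] There is an abelian $A\trianglelefteq G$ such that all subgroups of $R/[R,A]$ belong to $\mathcal C$ whenever $A\leq R\leq G$.
\item[(b)] There is $N\trianglelefteq G$ with $[N,N]$ central in $G$ such that $G/N\in\mathcal C$, and $R/[[R_0,N],N]\in\mathcal C$ whenever $N\leq R_0\trianglelefteq R\leq G$ and $R/R_0$ is finite.
\end{enumerate}
Then $\mathcal C$ contains all countable virtually solvable groups.
\end{lma}
\begin{proof}
Let $\mathcal V_d$ consist of the countable groups having a finite-index subgroup $P$ with $P^{(d)}=1$. Let $\mathcal S_d\supseteq\mathcal V_d$ consist of those having such a subgroup with $[P^{(d)},P]=1$. In both cases $P$ can be taken normal. These classes are closed under subgroups and quotients, and $\mathcal S_1\subseteq\mathcal C$.
Let $d\geq2$, and assume that $\mathcal S_{d-1}\subseteq\mathcal C$. We show in four steps that $\mathcal S_d\subseteq\mathcal C$.

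(i) \emph{$\mathcal V_d\subseteq\mathcal C$.} Apply (a) with $A=P^{(d-1)}$. The groups $R/[R,A]$ lie in $\mathcal S_{d-1}$.

(ii) \emph{If $A\trianglelefteq G$ is abelian and $G/A\in\mathcal S_{d-1}$, then $G\in\mathcal C$.}
Each $R/[R,A]$ has a finite-index subgroup $P$ such that $P^{(d-1)}$ lies in the second center of $P$. The second center commutes with $[P,P]\supseteq P^{(d-1)}$, so $P^{(d)}=1$. Now apply (i) and (a).

(iii) \emph{If $N\trianglelefteq G$, $[N,N]$ is central in $G$, and $G/N\in\mathcal V_{d-1}$, then $G\in\mathcal C$.}
In $R/[[R_0,N],N]$, the image of $[R_0,N]$ is abelian and normal. The quotient by it is $R/[R_0,N]$, which lies in $\mathcal S_{d-1}$. Now apply (ii) and (b).

(iv) \emph{$\mathcal S_d\subseteq\mathcal C$.} Take $A=P^{(d)}$, and let $G_1$ be a subgroup of some $R/[R,A]$. Let $P_1$ be its intersection with the image of $P\cap R$. Then $G_1$ satisfies the assumptions of (iii) with $N=P_1^{(d-1)}$. Now apply (a).
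\end{proof}

\begin{thm}\label{thm:Beurling}
Every locally virtually solvable group has the Beurling property.
\end{thm}
\begin{proof}
We may assume that the group is finitely generated. Combine Lemma~\ref{lma:nilp} and Propositions~\ref{prp:abelian} and~\ref{prp:Heis} with Lemma~\ref{lma:induction}.
\end{proof}

\section{Ideal separation for solvable groups}\label{sec:solvable}

Tensoring with a conjugate representation allows the Beurling property to separate a maximal ideal from an ideal that it does not contain. In this section we reduce to that situation by passing to subgroups (Proposition~\ref{prp:witness}), and then prove Theorem~\ref{thm:B}.

\medskip

Fix a countable virtually solvable group $\Gamma$ and an ideal $I\subseteq C^*(\Gamma)$. For $S\leq\Gamma$, put $I_S=I\cap C^*(S)$.
A \emph{witness} is a pair $(S,\pi)$, where $\pi$ is a unitary representation of $S$ with $\pi(I_S)\neq\{0\}$.
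A witness $(S',\pi')$ \emph{refines} $(S,\pi)$ if $S'\leq S$ and $\pi'\prec\pi|_{S'}$. In that case, the group $\pi'(S')$ is a quotient of $\pi(S')$.

Every witness has a refinement $(S,\pi')$ with $\pi'$ irreducible. It also has a refinement with $S'$ finitely generated, since $I_S$ is the closure of the union of the corresponding $I_{S'}$.
We will use that $\Ind_{S'}^S\pi'$ vanishes on $I_S$ if $\pi'\circ E_{S'}$ does.

\begin{lma}\label{lma:witnessA}
Let $(S,\pi)$ be a witness with $\pi$ irreducible, and let $A\trianglelefteq\pi(S)$ be abelian. Then there is a refinement $(S',\pi')$ such that $S'$ is the stabilizer of some $y\in\widehat A$, and the preimage of $A$ acts in $\pi'$ by $y$.
\end{lma}
\begin{proof}
By the solution of the Effros--Hahn conjecture for amenable groups \cite{Sau,GR}, the representation $\pi$ is weakly equivalent to $\Ind_{S'}^S\pi'$ for some $y$, $S'$ and $\pi'$ of this form. In particular, $\pi'\prec\pi|_{S'}$.

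Suppose that $\pi'(I_{S'})=\{0\}$. Then every vector state of $\pi'$ extends to a state of $C^*(S)$ that vanishes on $I_S$. By \eqref{eq:vanish}, the extension vanishes on $S\setminus S'$. Hence $\pi'(E_{S'}(I_S))=\{0\}$, and so $\pi(I_S)=\{0\}$, a contradiction.
\end{proof}

\begin{lma}\label{lma:witnessN}
Let $(S,\pi)$ be a witness. Let $N\trianglelefteq\pi(S)$ be such that its center $Z$ consists of scalars and $U=N/Z$ is abelian. Let $\Delta$ be the subgroup of those $g\in S$ for which the endomorphism $n\mapsto[g,n]$ of $U$ has finite image. Then $(\Delta,\pi|_\Delta)$ is a witness.
\end{lma}
\begin{proof}
Let $\tilde N,\tilde Z\leq S$ be the preimages of $N$ and $Z$, and let $\omega$ be the character by which $\tilde Z$ acts. Let $J\subseteq C^*(S)$ be the ideal generated by the elements $z-\omega(z)$. We compute in $C^*(S)/J$, where the commutators of $\tilde N$ are scalars and define a nondegenerate bicharacter $\beta$ on $U$.

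We claim that, for $b\in\CC[S]$, the element $E_\Delta(b)$ lies in the closed convex hull of the $\tilde N$-conjugates of $b$.
Write $b=E_\Delta(b)+\sum_qa_qq$, with $a_q\in\CC[\tilde N]$ and finitely many $q\notin\Delta$. Fix one $q$ and put $v=a_qq$.
As in the proof of Lemma~\ref{lma:Heis}, the elements that almost commute with a given $h\in\Delta$ form a Bohr neighborhood in $U$.
By Lemma~\ref{lma:Bohr}, there are $n,c\in\tilde N$ that commute with $E_\Delta(b)$ and $a_q$ up to an arbitrarily small error, such that $u=[q,n]$ and $\lambda=\beta(u,c)$ satisfy $|\lambda-1|\geq1$.

Let $\Phi$ be the average of the conjugations by $1$, $n$, $c$ and $nc$. It is contractive, almost fixes $E_\Delta(b)$, and preserves every subspace $\CC[\tilde N]g$. Up to an arbitrarily small error,
\[
\Phi(v)=\tfrac14\big(v(1+u)+c^{-1}vc\,(1+\lambda u)\big).
\]
We have $|1+u|^2+|1+\lambda u|^2\leq4+2|1+\lambda|\leq4+2\sqrt3$. By the Cauchy--Schwarz inequality, the norm of the right side is at most $\frac14\sqrt{8+4\sqrt3}\,\|v\|\leq0.97\|v\|$.
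Repeating this step many times for each $q$ proves the claim.

It follows that $E_\Delta(I_S)\subseteq I_S+J$. Suppose that $\pi(I_\Delta)=\{0\}$. Then every vector state of $\pi|_\Delta$ extends to a state that vanishes on $I_S$. The extension also vanishes on $J$, since it restricts to $\omega$ on $\tilde Z$. Hence $\pi(E_\Delta(I_S))=\{0\}$.
By amenability, $\pi\prec\Ind_\Delta^S(\pi|_\Delta)$. Thus $\pi(I_S)=\{0\}$, a contradiction.
\end{proof}

\begin{prp}\label{prp:witness}
Every witness has a refinement $(S,\pi)$ such that $S$ is finitely generated, $\pi$ is irreducible, and $\pi(S)$ is virtually nilpotent.
\end{prp}
\begin{proof}
Let $\mathcal C$ be the class of countable virtually solvable groups $G$ such that the conclusion holds for every witness $(S,\pi)$ for which $\pi(S)$ is a quotient of $G$. It contains the virtually nilpotent groups. We verify (a) and (b) of Lemma~\ref{lma:induction}, and may assume that $\pi$ is irreducible.

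In case (a), apply Lemma~\ref{lma:witnessA} to the image of $A$. The image of the resulting refinement is a quotient of some $R/[R,A]$.

In case (b), let $\bar N$ be the image of $N$ in $\pi(S)$. Its commutators are scalars by Schur's lemma. Apply Lemma~\ref{lma:witnessA} to the center of $\bar N$. The resulting subgroup contains the preimage $\tilde N$ of $\bar N$, the commutators act by the same scalars as before, and the center now acts by scalars.
Next apply Lemma~\ref{lma:witnessN}. Then refine to a subgroup generated by $\tilde N$ and finitely many elements of $\Delta$.
As in the proof of Proposition~\ref{prp:Heis}, this subgroup acts on $U$ through a finite group. Let $R\leq G$ be the corresponding subgroup, and let $R_0$ be the kernel of its action on $U$. The image of the refinement is then a quotient of $R/[[R_0,N],N]$.

Hence $\Gamma\in\mathcal C$, and the same holds for its subgroups.
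\end{proof}

\begin{thm}\label{thm:solvable}
Every locally virtually solvable group $\Gamma$ is $*$-regular.
\end{thm}
\begin{proof}
We may assume that $\Gamma$ is finitely generated. Suppose that an ideal $I\subseteq C^*(\Gamma)$ is not the closure of $I\cap\ell^1(\Gamma)$. Then some representation $\rho$ vanishes on $I\cap\ell^1(\Gamma)$ but not on $I$.
Let $(S,\pi)$ be a refinement of the witness $(\Gamma,\rho)$ as in Proposition~\ref{prp:witness}. Then $\pi$ vanishes on $I\cap\ell^1(S)$.

Primitive ideals in the $C^*$-algebra of a finitely generated virtually nilpotent group are maximal \cite{MR,Ech}. So $\pi(C^*(S))$ is simple, and there is $a\in I_S$ with $\pi(a)=1$.
Let $\sigma$ be a representation of $C^*(S)$ with kernel $I_S$. Realize $\sigma\otimes\bar\pi$ on the Hilbert--Schmidt operators from $H_\pi$ to $H_\sigma$.
Choose $b\in\CC[S]$ with $\|a-b\|\leq1/4$. For every such operator $x$, we have
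\[
\tfrac12\|x\|_2\leq\|x\pi(b)-\sigma(b)x\|_2\leq\sum_g|b(g)|\,\|\sigma(g)x\pi(g)^{-1}-x\|_2.
\]
Thus $\sigma\otimes\bar\pi$ has a gap. By Theorem~\ref{thm:Beurling}, it is annihilated by some $f\in\ell^1(S)$ with $f(S)=1$.

For every matrix coefficient $\varphi$ of $\bar\pi$, the pointwise product $f\varphi$ therefore lies in $I\cap\ell^1(S)$, and so $\pi(f\varphi)=0$. This means that $f$ annihilates $\pi\otimes\bar\pi$.
Since $S$ is amenable, $\pi\otimes\bar\pi$ weakly contains the trivial representation. Hence $f(S)=0$, a contradiction.
\end{proof}

\begin{rmk}
For discrete groups, Theorem~\ref{thm:solvable} recovers the $*$-regularity of virtually nilpotent groups \cite{BLSV} and of semidirect products of abelian groups \cite{Boi82}. It strengthens the $C^*$-uniqueness results of \cite{AR} to $*$-regularity. By \cite{Tit}, it applies to all amenable linear groups. By \cite{Boi80}, discreteness cannot be dropped.
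\end{rmk}

\section{Non-exact groups}\label{sec:nonexact}

In this section we use ghost operators to prove Theorem~\ref{thm:D}. Wreath products over non-exact groups were recently used by Dong and Dong \cite{DD} to obtain reduced group $C^*$-algebras that are not locally reflexive.

\medskip

Let $\Lambda$ be a countable non-exact group. Then $\Lambda$ does not have property~A \cite[Chapter~5]{BO}. By a theorem of Roe and Willett \cite{RW}, the uniform Roe algebra $\ell^\infty(\Lambda)\rtimes_{\mathrm{red}}\Lambda\subseteq B(\ell^2(\Lambda))$ contains a non-compact \emph{ghost}, that is, a non-compact operator whose matrix entries vanish at infinity.
Recall that a pair of $C^*$-algebras has property~(F) if and only if every ideal of their minimal tensor product is generated by the product ideals it contains; see \cite[Theorem~4.5]{AT}.

\begin{thm}\label{thm:ghost}
Let $\Lambda$ be a countable non-exact group, and let $\Gamma=\ZZ\wr\Lambda$. Then:
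\begin{enumerate}
\item The group $\Gamma$ has the IIP.
\item The group $\Gamma$ does not have the ISP.
\item The pair $(\Cr(\Gamma),\Cr(\Lambda))$ does not have property~(F).
\end{enumerate}
\end{thm}
\begin{proof}
Let $A=\bigoplus_\Lambda\ZZ$ be the base group. Elements outside $A$ have infinite $A$-conjugacy classes, so (1) follows from Proposition~\ref{prp:FC}.

(2) A non-compact ghost lies in the $C^*$-algebra generated by $\Lambda$ and countably many projections of $\ell^\infty(\Lambda)$. Since the Cantor set embeds into $\TT$, these projections lie in $C^*(u)$ for a single unitary $u\in\ell^\infty(\Lambda)$.
Sending the generator of $\ZZ$ to $u$ defines a $*$-homomorphism
\[
\pi\colon\Cr(\Gamma)=C(\TT^\Lambda)\rtimes_{\mathrm{red}}\Lambda\to\ell^\infty(\Lambda)\rtimes_{\mathrm{red}}\Lambda
\]
whose range contains the ghost.

Let $J$ be the preimage of the compact operators. Let $I\supseteq J$ be the kernel of the induced map to $(\ell^\infty(\Lambda)/c_0(\Lambda))\rtimes_{\mathrm{red}}\Lambda$.
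For $a\in\Cr(\Gamma)$ and $q\in\Lambda$, put $a_q=E_A(aq^{-1})q$. Then $a\in I$ if and only if $a_q\in J$ for all $q$.
A preimage of the ghost therefore lies in $I\setminus J$.
If $f\in I\cap\ell^1(\Gamma)$, then $f=\sum_qf_q$ converges in norm, and so $f\in J$. Hence $I\neq J$, while $I\cap\ell^1(\Gamma)=J\cap\ell^1(\Gamma)$.

(3) The graph of the quotient map $\Gamma\to\Lambda$ is a subgroup of $\Gamma\times\Lambda$ isomorphic to $\Gamma$. It gives an embedding $\delta\colon\Cr(\Gamma)\to\Cr(\Gamma)\otimes\Cr(\Lambda)$. The conditional expectation onto it gives a contractive left inverse $E$ of $\delta$, with $E(b\otimes q)=b_q$. In particular, $E(J\otimes\Cr(\Lambda))\subseteq J$.

Let $L$ be the kernel of the map onto $(\Cr(\Gamma)/J)\otimes\Cr(\Lambda)$, and let $a\in I\setminus J$. The slices of $\delta(a)$ by the functionals $\tau(\,\cdot\,q^{-1})$ are the elements $a_q\in J$. Hence $\delta(a)\in L$.
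Every product ideal in $L$ is contained in $J\otimes\Cr(\Lambda)$. Property~(F) would thus give $\delta(a)\in J\otimes\Cr(\Lambda)$, and then $a=E(\delta(a))\in J$, a contradiction.
\end{proof}

\begin{cor}
The following statements hold:
\begin{enumerate}
\item A countable group $\Lambda$ is exact if and only if $(\Cr(\Gamma),\Cr(\Lambda))$ has property~(F) for every group $\Gamma$.
\item There is a finitely generated group without the ISP that is an extension of an abelian group by a $C^*$-simple group. In particular, the ISP does not pass to extensions.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Property~(F) holds if one of the algebras is exact; see the proof of \cite[Corollary~4.14]{AT}. The converse is Theorem~\ref{thm:ghost}.

(2) Let $\Lambda_0$ be finitely generated and non-exact \cite{Osa}. Then $\Lambda=\Lambda_0*\ZZ$ is non-exact and $C^*$-simple \cite{PS}. Take $\ZZ\wr\Lambda$.
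\end{proof}

The proof of Theorem~\ref{thm:solvable} depends on a finite derived series, and that of Theorem~\ref{thm:ghost} on non-exactness. The following cases of Question~\ref{qst:main} are out of reach of both.

\begin{qst}
Is every extension of a locally finite group by $\ZZ$ $*$-regular? Does every exact group have the ISP?
\end{qst}

\end{document}
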